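\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\hspace{1em}}
\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calbh}{\mathcal{BH}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\Sub}{\operatorname{Sub}(G;\mathcal{F})}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
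\newcommand{\pt}{\mathrm{pt}}
\newcommand{\oM}{\overline{M}{}}

\title{A Direct Construction of the Equivariant\\ Cohomological Chern Character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of L\"uck's theorem which identifies a rational proper
equivariant cohomology theory with Bredon cohomology when its coefficients are
Mackey functors. Both theories are mapped, by the same formula, to a third one
which involves only the coefficients modulo transfers. The construction needs no
homological algebra of modules over a category, and it shows that the Chern
character is unique.

\smallskip\noindent
Key words: equivariant Chern character, Bredon cohomology, Mackey functor.\\
Mathematics Subject Classification 2020: 55N91.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The aim of this note is a short construction of the equivariant Chern character
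$$\ch^*_?\colon \calh^*_? \to \calbh^*_?,$$
which compares a proper equivariant cohomology theory with the Bredon cohomology
built from its coefficients. We prove the following theorem. It contains the
main result of L\"uck \cite[Theorem~5.5]{L05}, and its terms are explained in
Sections~\ref{sec:theories} to~\ref{sec:mackey}.

\begin{theorem}[The Chern character for Mackey coefficients]\label{the:main}
Let $R$ be a commutative ring with $\bbQ\subseteq R$, and let $\calh^*_?$ be a
proper equivariant cohomology theory with values in $R$-modules. Assume that
each coefficient functor $M^q\colon K\mapsto\calh^q_K(\pt)$ on finite groups
extends to a Mackey functor. Let $T_KM^q\subseteq M^q(K)$ consist of the
elements which restrict to zero on all proper subgroups of $K$.
\begin{enumerate}
\item\label{main:inj}
If $R$ is semisimple, the $R\Sub$-module $\calh^q_G(G/?)$ is injective for all
groups $G$ and all $q\in\bbZ$.
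\item\label{main:ch}
There is exactly one transformation $\ch^*_?\colon\calh^*_?\to\calbh^*_?$ of
proper equivariant cohomology theories which is the identity on the
coefficients. The map $\ch^n_G(X,A)$ is bijective for every relative finite
proper $G$-$CW$-pair $(X,A)$, and for every proper $G$-$CW$-pair if $\calh^*_?$
satisfies the disjoint union axiom.
\item\label{main:split}
For proper $G$-$CW$-pairs $(X,A)$ there is a natural $R$-isomorphism
$$\calbh^n_G(X,A)\cong\prod_{p+q=n}\ \prod_{(H)}
\hom_{RW_GH}\bigl(H_p(C_GH\backslash(X^H,A^H);R),\,T_HM^q\bigr),$$
where $(H)$ runs through the conjugacy classes of finite subgroups of $G$.
\end{enumerate}
\end{theorem}

Here $C_GH$ and $N_GH$ are the centralizer and the normalizer of $H$, and
$W_GH=N_GH/(H\cdot C_GH)$. This group is finite, since it embeds in
$\operatorname{Out}(H)$. Theorem~\ref{the:main} goes beyond \cite{L05} in two
points: the uniqueness in (\ref{main:ch}), and the absence of a semisimplicity
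hypothesis in (\ref{main:split}).

The non-equivariant case is due to Dold \cite{Dold}. Equivariant $K$-theory was
treated by S\l omi\'nska \cite{Slo} for finite groups and by L\"uck and Oliver
\cite{LO} for proper actions, and homology theories by L\"uck \cite{L02}. The
only earlier proof of the general cohomological theorem known to us is the one
in \cite{L05}. It develops a structure theorem for injective modules over an
EI-category and combines it with a choice of retractions $M^q(H)\to T_HM^q$ to
prove (\ref{main:inj}). It then assembles maps defined on the fixed point sets
into a natural transformation over $\Sub$, and uses injectivity to invert a
universal coefficient map.

We need none of these steps. Dividing $M^q(H)$ by the transfers from proper
subgroups gives a theory $\cals^*_?$, essentially the right side of
(\ref{main:split}), in which different conjugacy classes of subgroups do not
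interact. Its exactness is Maschke's theorem. There is a canonical map
$\kappa\colon\calh^*_?\to\cals^*_?$, and one commutative diagram gives its
naturality, its conjugation invariance and its compatibility with induction. One
application of the double coset formula shows that it is bijective on orbits.
Since $\calbh^*_?$ has the same coefficients as $\calh^*_?$, we get
$$\calh^*_?\xrightarrow{\ \kappa\ }\cals^*_?\xleftarrow[\cong]{\ \kappa_B\ }\calbh^*_?,$$
and $\ch=\kappa_B^{-1}\circ\kappa$. No Bredon cohomology group has to be
computed, apart from that of a point.

The simplification lies in this arrangement, and the ingredients are known. The
zigzag \eqref{zigzag} and its combination with Dold's map come from
\cite[Section~4]{L02} and \cite[Section~4]{L05}.
Lemma~\ref{lem:brauer}~(\ref{brauer:iso}) is Th\'evenaz's theorem on the Brauer
morphism \cite{Th}, see also \cite{Bol}; a similar double coset calculation
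occurs in \cite[Theorem~5.2]{L05}. Dividing out transfers is a standard device in
rational equivariant topology, see \cite[Appendix~A]{GM}, \cite{L02} and
\cite[Section~2.3]{DHLPS}. Comparing a theory on orbits with one built from
centralizers is also the pattern of the character theory in \cite{HKR} and
\cite{LPS}. We prove everything we use, except for Serre's finiteness theorem and
textbook facts.

All groups are discrete, $c(g)$ denotes the conjugation $h\mapsto ghg^{-1}$, and
$R$ is always a commutative ring containing $\bbQ$. The sections are:

\medskip
\begin{tabular}{ll}
\ref{sec:theories}. & Equivariant Cohomology Theories\\
\ref{sec:bredon}. & Bredon Cohomology\\
\ref{sec:mackey}. & Mackey Functors Modulo Transfers\\
\ref{sec:construction}. & The Construction of the Comparison Map\\
\ref{sec:proof}. & The Equivariant Chern Character\\
 & References
\end{tabular}

\section{Equivariant Cohomology Theories}\label{sec:theories}

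In this section we recall the axioms of \cite[Section~1]{L05} and put them in the
form in which they will be used.

A $G$-$CW$-pair $(X,A)$ is \emph{proper} if its isotropy groups are finite, and
\emph{relative finite} if only finitely many equivariant cells lie outside $A$.
A \emph{proper $G$-cohomology theory} consists of contravariant functors
$\calh^n_G$ from proper $G$-$CW$-pairs to $R$-modules and natural boundary maps
$\delta\colon\calh^n_G(A)\to\calh^{n+1}_G(X,A)$ satisfying $G$-homotopy
invariance, exactness and excision. The \emph{disjoint union axiom} asks that
disjoint unions be sent to products.

A \emph{proper equivariant cohomology theory} $\calh^*_?$ consists of such a
theory for every group, together with natural isomorphisms
$$\ind_\alpha\colon\calh^n_G(\ind_\alpha(X',A'))\xrightarrow{\cong}\calh^n_{G'}(X',A').$$
These are given for all homomorphisms $\alpha\colon G'\to G$ and proper
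$G'$-$CW$-pairs on which $\ker\alpha$ acts freely, where
$\ind_\alpha X'=G\times_\alpha X'$. They commute with $\delta$, they satisfy
$\ind_{\beta\alpha}=\ind_\alpha\circ\ind_\beta$ under the identification
$\ind_{\beta\alpha}X'=\ind_\beta\ind_\alpha X'$, and for $c(g)\colon G\to G$ the
map $\ind_{c(g)}$ is induced by the $G$-map $x\mapsto(1,g^{-1}x)$.

It is convenient to vary the group and the space together. A \emph{morphism}
$$u=(\alpha,f)\colon(G',X')\to(G,X)$$
of proper complexes consists of a homomorphism $\alpha\colon G'\to G$ which is
injective on all isotropy groups of $X'$ and an $\alpha$-equivariant map
$f\colon X'\to X$. The condition on $\alpha$ says that its kernel acts freely.
Let $\widetilde f\colon\ind_\alpha X'\to X$ be the $G$-map $(g,x)\mapsto gf(x)$,
and put $u^*=\ind_\alpha\circ\calh^n_G(\widetilde f)$. The same definitions apply
to pairs. The axioms translate into three rules.
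\begin{itemize}
\item[(I1)] We have $(v\circ u)^*=u^*\circ v^*$, and $u^*$ commutes with $\delta$.
\item[(I2)] For $g\in G$, the \emph{inner} morphism $i_g=(c(g),\,x\mapsto gx)$ of
$(G,X)$ induces the identity.
\item[(I3)] If $\widetilde f$ is a homeomorphism, then $u^*$ is bijective.
\end{itemize}
A \emph{transformation} of proper equivariant cohomology theories is a family of
$R$-maps which commutes with $\delta$ and with all $u^*$. Equivalently, it
commutes with $\delta$, with $G$-maps and with all $\ind_\alpha$.

The \emph{coefficients} of $\calh^*_?$ are the modules $M^q(K)=\calh^q_K(\pt)$
for finite groups $K$, with the maps $\res_\alpha=(\alpha,\id)^*$ for injective
homomorphisms $\alpha$. We write $\res^K_H$ for an inclusion $H\subseteq K$. By
(I2), inner automorphisms act trivially.

The category $\Sub$ has the finite subgroups of $G$ as objects. Its morphisms
$H\to K$ are the homomorphisms $c(g)\colon H\to K$ with $g\in G$, modulo inner
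automorphisms of $K$. An \emph{$R\Sub$-module} is a contravariant functor from it
to $R$-modules, and $M^q$ is an example. By (I3), the morphism
$\iota_K\colon(K,\pt)\to(G,G/K)$ with image $1K$ identifies $\calh^q_G(G/K)$ with
$M^q(K)$. A $G$-map $r\colon G/H\to G/K$ with $r(1H)=g^{-1}K$ satisfies
$r\circ\iota_H=i_{g^{-1}}\circ\iota_K\circ(c(g),\id)$, so $r^*$ corresponds to
$\res_{c(g)}$. Hence $\calh^q_G(G/?)$ is just the $R\Sub$-module $M^q$.

\begin{lemma}[Comparison on orbits]\label{lem:comparison}
Let $t$ be a transformation of proper $G$-cohomology theories which is bijective
on $G/K$ for all finite $K$. Then $t$ is bijective on all relative finite proper
pairs. If both theories satisfy the disjoint union axiom, it is bijective on all
proper pairs.
\end{lemma}

\begin{proof}
Excision and the five lemma give bijectivity on $G/K\times(D^k,S^{k-1})$ by
induction on $k$. Attaching one equivariant cell at a time proves the first
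claim. With the disjoint union axiom we may attach all cells of one dimension at
once, so $t$ is bijective on finite-dimensional complexes and on disjoint unions
of them. As in \cite{Mil}, any $X$ is $G$-homotopy equivalent to the mapping
telescope of its skeleta, which has a Mayer--Vietoris sequence whose other terms
are such disjoint unions. The five lemma gives the claim for $X$ and then for
$(X,A)$.
\end{proof}

\section{Bredon Cohomology}\label{sec:bredon}

Next we recall the target of the Chern character. Let $M=M^q$, and write
$G_\sigma$ for the isotropy group of a cell $\sigma$. A \emph{Bredon $p$-cochain}
$b$ on $(X,A)$ assigns to each oriented $p$-cell $\sigma$ of $X$ an element
$b(\sigma)\in M(G_\sigma)$. It vanishes on the cells of $A$ and satisfies
$b(-\sigma)=-b(\sigma)$ and $\res_{c(g)}b(g\sigma)=b(\sigma)$. Its coboundary is
$$(\delta b)(\tau)=\sum_\sigma[\tau:\sigma]\cdot\res^{G_\sigma}_{G_\tau}b(\sigma),$$
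summed over the cells with non-zero incidence number $[\tau:\sigma]$. The
cohomology groups $H^p_G(X,A;M)$ form a proper $G$-cohomology theory satisfying
the disjoint union axiom \cite{Bre}. Hence so do the groups
$$\calbh^n_G(X,A)=\prod_{p+q=n}H^p_G(X,A;M^q).$$

Suppose that the kernel of $\alpha\colon G'\to G$ acts freely on $X'$. Then the
map $X'\to\ind_\alpha X'$, $x\mapsto(1,x)$, is bijective on orbits of cells, and
$\alpha$ maps $G'_\sigma$ isomorphically onto $G_{(1,\sigma)}$. So
$$(\ind_\alpha b)(\sigma)=\res_\alpha b(1,\sigma)$$
defines a natural isomorphism of cochain complexes, compatible with composition
of homomorphisms. For $\alpha=c(g)$ the right side equals $b(1,g^{-1}\sigma)$,
because $b$ is equivariant. Thus $\calbh^*_?$ is a proper equivariant cohomology
theory. Its coefficients are $\calbh^n_K(\pt)=M^n(K)$, with the same maps
$\res_\alpha$ as before.

\section{Mackey Functors Modulo Transfers}\label{sec:mackey}

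This section contains all the algebra we need.

A \emph{Mackey functor} $M$ assigns an $R$-module $M(K)$ to each finite group
$K$. Injective homomorphisms $\alpha$ act contravariantly by maps $\res_\alpha$
and covariantly by \emph{transfers} $\tr_\alpha$. One requires that inner
automorphisms act trivially, that $\tr_\alpha=\res_\alpha^{-1}$ for isomorphisms
$\alpha$, and that for $H,L\subseteq K$
\begin{equation}\label{doublecoset}
\res^K_L\circ\tr^K_H=\sum_{LkH\in L\backslash K/H}
\tr_{c(k)\colon H\cap k^{-1}Lk\to L}\circ\res^H_{H\cap k^{-1}Lk}.
\end{equation}
Put
$$\oM(K)=M(K)\Big/\sum_{H\subsetneq K}\tr_H^KM(H).$$
Isomorphisms of groups act on these quotients. We write $\overline x$ for the
class of $x\in M(H)$, and $kx=\tr_{c(k)}x\in M(kHk^{-1})$ for its conjugate.
Since $K$ acts trivially on $M(K)$, restriction defines the \emph{Brauer
morphism}
$$\beta_K\colon M(K)\to\Bigl(\prod_{H\subseteq K}\oM(H)\Bigr)^K,
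\qquad x\mapsto\bigl(\overline{\res^K_Hx}\bigr)_H.$$
Note that $\beta_L(\res^K_Lx)$ consists of the components of $\beta_K(x)$ indexed
by the subgroups of $L$.

\begin{lemma}[The Brauer morphism]\label{lem:brauer}
Let $M$ be a Mackey functor and $K$ a finite group.
\begin{enumerate}
\item\label{brauer:iso} The map $\beta_K$ is bijective.
\item\label{brauer:T} The projection $T_KM\to\oM(K)$ is bijective.
\item\label{brauer:hom} For every group $G$ and every $R\Sub$-module $N$,
composition with the projections $M(H)\to\oM(H)$ is a bijection
$$\hom_{R\Sub}(N,M)\xrightarrow{\cong}
\Bigl(\prod_{H\subseteq G\text{ finite}}\hom_R\bigl(N(H),\oM(H)\bigr)\Bigr)^G.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{brauer:iso}) We filter by the order of the subgroups $H\subseteq K$. For
$j\ge1$ put
$$V_j=\prod_{|H|=j}\oM(H),\qquad F_j=\sum_{|H|\le j}\tr^K_HM(H),\qquad F_0=0,$$
and let $\beta^j\colon M(K)\to V_j^K$ be the corresponding component of
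$\beta_K$. Let $x\in M(H)$ and $|H|\le|L|=j$. The term of \eqref{doublecoset}
indexed by $LkH$ is a transfer from $L\cap kHk^{-1}$. So it vanishes in $\oM(L)$
unless $L=kHk^{-1}$, and in that case $LkH=kH$ and its value on $x$ is $kx$.
Therefore $\beta^j(F_{j-1})=0$, and
$$\beta^j(\tr^K_Hx)=\frac1j\sum_{k\in K}k\overline x\qquad\text{if }|H|=j.$$
The transfers define a surjection $V_j\to F_j/F_{j-1}$ which is constant on
$K$-orbits. By averaging, its restriction to $V_j^K$ is still surjective. The
composite
$$V_j^K\longrightarrow F_j/F_{j-1}\xrightarrow{\ \beta^j\ }V_j^K$$
is multiplication by $|K|/j$, so both arrows are bijective. Thus $\beta_K$ maps
the finite filtration $F_j$ of $M(K)$ to the filtration $\prod_{i\le j}V_i^K$ of
its target and is bijective on successive quotients.

\smallskip\noindent
(\ref{brauer:T}) By (\ref{brauer:iso}) for the proper subgroups of $K$, an
element $x$ lies in $T_KM$ if and only if $\beta_K(x)$ lies in the factor
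$\oM(K)$. Now use (\ref{brauer:iso}) for $K$.

\smallskip\noindent
(\ref{brauer:hom}) A preimage $t$ of an invariant family $(s_H)$ must satisfy
$$\beta_K(t_K(y))=\bigl(s_H(\res^K_Hy)\bigr)_{H\subseteq K}
\qquad\text{for }y\in N(K).$$
The right side is $K$-invariant, so by (\ref{brauer:iso}) this formula defines
unique maps $t_K$. They commute with restrictions and conjugations because the
right side does, and the component $H=K$ shows that $t_K$ lifts $s_K$.
\end{proof}

\section{The Construction of the Comparison Map}\label{sec:construction}

We start with the non-equivariant construction of Dold \cite{Dold}.

\begin{lemma}[Dold's map]\label{lem:dold}
For every cohomology theory $h^*$ on $CW$-pairs with values in $R$-modules there
are $R$-maps
$$D\colon h^{p+q}(Y,B)\to\hom_R\bigl(H_p(Y,B;R),h^q(\pt)\bigr)$$
which are natural in $(Y,B)$ and in $h^*$ and commute with boundary maps. For
$p=0$, $B=\emptyset$ and a point $y\colon\pt\to Y$ we have $D(a)([y])=y^*a$.
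\end{lemma}

\begin{proof}
Let $\Sigma$ denote the suspension isomorphism, and read $Y/\emptyset$ as $Y_+$.
Pair $a\in h^{p+q}(Y,B)$ with the stable homotopy class of a map
$f\colon S^{p+k}\to S^k\wedge(Y/B)$ by
$$\langle a,[f]\rangle=\Sigma^{-(p+k)}f^*\Sigma^ka\in h^q(\pt).$$
This is well defined, $R$-linear in $a$ and additive in $[f]$. The groups
$\pi^s_p(S^0)$ are finite for $p>0$ by Serre's theorem \cite{Ser}, so the
Hurewicz map $\pi^s_p(Y/B)\otimes R\to H_p(Y,B;R)$ is bijective. Hence the
pairing defines $D$. Both the pairing and the Hurewicz map are natural and
commute with suspension, and therefore with boundary maps.
\end{proof}

From now on let $\calh^*_?$ be as in Theorem~\ref{the:main}, and fix Mackey
extensions of the functors $M^q$. We first define the target of the comparison
map. Put
$$\calp^n_G(X,A)=\prod_{p+q=n}\ \prod_{H\subseteq G\text{ finite}}
\hom_R\bigl(H_p(C_GH\backslash(X^H,A^H);R),\oM^q(H)\bigr).$$
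Let $u=(\alpha,f)\colon(G',X')\to(G,X)$ be a morphism, and let $H'\subseteq G'$
have a fixed point in $X'$. Then $\alpha$ maps $H'$ isomorphically onto
$H=\alpha(H')$ and maps $C_{G'}H'$ into $C_GH$, while $f$ maps $(X')^{H'}$ into
$X^H$. So we can set
$$(u^*t)_{H'}=\res_\alpha\circ\,t_H\circ f_*\qquad\text{for }t\in\calp^n_G(X,A).$$
The factors belonging to the other subgroups $H'$ are zero. This is functorial in
$u$. In particular $G$ acts through the inner morphisms, and we define
$$\cals^n_G(X,A)=\calp^n_G(X,A)^G.$$
The maps $u^*$ preserve these submodules, since
$u\circ i_{g'}=i_{\alpha(g')}\circ u$.

An invariant family amounts to one $N_GH$-equivariant component for each
conjugacy class $(H)$, and $H\cdot C_GH$ acts trivially on the source and the
target of this component. Thus
\begin{equation}\label{Sformula}
\cals^n_G(X,A)=\prod_{p+q=n}\ \prod_{(H)}
\hom_{RW_GH}\bigl(H_p(C_GH\backslash(X^H,A^H);R),\oM^q(H)\bigr).
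\end{equation}
Each factor equals
$\hom_{\bbQ W_GH}(H_p(C_GH\backslash(X^H,A^H);\bbQ),\oM^q(H))$, and
$\hom_{\bbQ W_GH}$ is exact by Maschke's theorem. So $\cals^*_G$ is a proper
$G$-cohomology theory satisfying the disjoint union axiom. It depends only on the
Mackey functors $M^q$.

We now define $\kappa\colon\calh^n_G(X,A)\to\calp^n_G(X,A)$. We write the
formulas for $A=\emptyset$; for a pair, each construction is applied to $X$ and
$A$ simultaneously. Let $EG$ be the bar construction, a contractible free
$G$-$CW$-complex which is functorial in $G$. For a finite subgroup $H\subseteq G$
put
$$C=C_GH,\qquad Z=EG\times X^H,\qquad Y=C\backslash Z,$$
where $C$ acts diagonally on $Z$. Let $H$ act trivially on $Z$ and $Y$. Every
point of $Z$ has isotropy group $1\times H$ in $C\times H$, so we have morphisms
\begin{equation}\label{zigzag}
(G,X)\xleftarrow{\ m\ }(C\times H,Z)\xrightarrow{\ \pi\ }(H,Y).
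\end{equation}
Here $m$ is given by $(c,h)\mapsto ch$ and $(e,x)\mapsto x$, and $\pi$ by the
projections. The map $\pi^*$ is bijective by (I3). The projection
$Y\to C\backslash X^H$ is bijective on homology with coefficients in $R$, by
induction over the cells: over an orbit $C/L$ it is $BL\to\pt$ with $L$ finite.
Finally, $\calh^*_H$ restricted to trivial $H$-actions is a non-equivariant
cohomology theory with coefficients $M^q(H)$, so Lemma~\ref{lem:dold} applies to
it. The component of $\kappa$ at $(p,q,H)$ is the composite
\begin{multline}\label{kappa}
\calh^{p+q}_G(X)\xrightarrow{(\pi^*)^{-1}\circ m^*}\calh^{p+q}_H(Y)
\xrightarrow{\ D\ }\hom_R\bigl(H_p(Y;R),M^q(H)\bigr)\\
\longrightarrow\hom_R\bigl(H_p(C\backslash X^H;R),\oM^q(H)\bigr).
\end{multline}

\begin{theorem}[The comparison map]\label{the:kappa}
The map $\kappa$ takes values in $\cals^n_G(X,A)$ and commutes with $\delta$ and
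with all $u^*$. On $(K,\pt)$ it is the Brauer morphism $\beta_K$ of $M^n$. As a
map to $\cals^n_G(X,A)$ it is bijective if $(X,A)$ is relative finite or if
$\calh^*_?$ satisfies the disjoint union axiom.
\end{theorem}

\begin{proof}
Each arrow in \eqref{kappa} commutes with boundary maps. For $u=(\alpha,f)$,
$H'$ and $H=\alpha(H')$ as above, we have a commutative diagram of morphisms
$$\begin{CD}
(G',X') @<m<< (C'\times H',Z') @>\pi>> (H',Y')\\
@VuVV @VV{(\alpha\times\alpha,\,E\alpha\times f)}V @VVV\\
(G,X) @<m<< (C\times H,Z) @>\pi>> (H,Y).
\end{CD}$$
The right vertical arrow is a map of spaces $Y'\to Y$ followed by
$(\alpha|_{H'},\id_Y)$. The latter induces a transformation
$\calh^*_H\to\calh^*_{H'}$ of non-equivariant theories which is $\res_\alpha$ on
coefficients. Since $D$ is natural in the space and in the theory, we get
$\kappa\circ u^*=u^*\circ\kappa$. Taking $u=i_g$ and using (I2), we see that the
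image of $\kappa$ is $G$-invariant.

Now let $(G,X)=(K,\pt)$ with $K$ finite. Only $p=0$ contributes to
$\cals^n_K(\pt)$, which is therefore the target of $\beta_K$. A point $e$ of
$Z=EK$ and the homomorphism $h\mapsto(1,h)$ define a morphism
$s\colon(H,\pt)\to(C\times H,Z)$. Then $m\circ s$ is the inclusion
$(H,\pt)\to(K,\pt)$, and $\pi\circ s$ is the inclusion of a point $y\in Y$. So
the $H$-component of $\kappa(a)$ is the class of
$$y^*(\pi^*)^{-1}m^*a=s^*m^*a=\res^K_Ha.$$
This shows $\kappa=\beta_K$.

By Lemma~\ref{lem:comparison} it remains to prove that $\kappa$ is bijective on
each proper orbit $G/K$. The composite
$\iota_K^*\circ\kappa=\beta_K\circ\iota_K^*$ is bijective by (I3) and
Lemma~\ref{lem:brauer}~(\ref{brauer:iso}). Hence it suffices to show that
$\iota_K^*\colon\cals^n_G(G/K)\to\cals^n_K(\pt)$ is injective. As $G/K$ is
discrete, an element $t$ of the source is determined by the values $t_H([gK])$
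for $gK\in(G/K)^H$. By invariance, such a value is conjugate to
$t_{g^{-1}Hg}([1K])$, which is a component of $\iota_K^*t$.
\end{proof}

\section{The Equivariant Chern Character}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
(\ref{main:inj}) By Lemma~\ref{lem:brauer}~(\ref{brauer:hom}) we have, naturally
in $N$,
$$\hom_{R\Sub}(N,M^q)\cong\prod_{(H)}\hom_{RW_GH}\bigl(N(H),\oM^q(H)\bigr).$$
If $R$ is semisimple, so are the rings $RW_GH$. Then the right side is exact in
$N$, which means that $M^q=\calh^q_G(G/?)$ is injective.

\smallskip\noindent
(\ref{main:ch}) The theory $\calbh^*_?$ has the coefficients $M^q$ and satisfies
the disjoint union axiom. Applying Theorem~\ref{the:kappa} to it, with the same
Mackey extensions, gives an isomorphism
$\kappa_B\colon\calbh^*_?\to\cals^*_?$. Define
$$\ch=\kappa_B^{-1}\circ\kappa.$$
By Theorem~\ref{the:kappa} this commutes with $\delta$ and with all $u^*$, it is
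bijective in the asserted cases, and on $(K,\pt)$ it is
$\beta_K^{-1}\circ\beta_K=\id$.

Let $t\colon\calh^*_?\to\calbh^*_?$ be any transformation which is the identity
on the coefficients. It commutes with $m^*$ and $\pi^*$, and $D$ is natural in
the theory. So \eqref{kappa} gives $\kappa_B\circ t=\kappa$, that is, $t=\ch$.

\smallskip\noindent
(\ref{main:split}) Combine $\kappa_B$ with \eqref{Sformula} and the
$W_GH$-equivariant isomorphisms $T_HM^q\cong\oM^q(H)$ of
Lemma~\ref{lem:brauer}~(\ref{brauer:T}).
\end{proof}

By uniqueness, $\ch$ does not depend on the Mackey extensions. It also agrees
with L\"uck's Chern character, which is the identity on the coefficients by the
proof of \cite[Theorem~4.6]{L05}.

\begin{remark}[Injective coefficients]
In \cite[Theorem~4.6]{L05} the Chern character is also obtained without a Mackey
structure, assuming instead that every $M^q$ is injective as a $\bbQ\Sub$-module
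for all $G$. We did not use this result, but the same argument proves it. Replace
$\oM^q$ by $M^q$ in $\calp^*_G$ and in \eqref{kappa}. Let $\cals^*_G$ consist of
those invariant families which also commute with inclusions of subgroups, so that
$$\cals^n_G(X,A)=\prod_{p+q=n}
\hom_{R\Sub}\bigl(H_p(C_G?\backslash(X^?,A^?);R),M^q\bigr).$$
This is a cohomology theory by the injectivity assumption. For finite subgroups
$L\subseteq H$, the zigzag
$$(G,X)\longleftarrow(C_GH\times L,\,EG\times X^H)\longrightarrow
(L,\,EG\times_{C_GH}X^H)$$
maps both to the zigzag \eqref{zigzag} for $H$ and to the one for $L$. By the
naturality of $D$, it follows that $\kappa$ takes values in $\cals^*_G$. On
$(K,\pt)$ it sends $a$ to $(\res^K_Ha)_H$, which is a bijection from $M^n(K)$
onto the compatible families. The rest of the proofs of Theorem~\ref{the:kappa}
and Theorem~\ref{the:main}~(\ref{main:ch}) is unchanged.
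\end{remark}

\end{document}
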